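# The three-point function of random hyperbolic surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the joint law of the distances between three cusps of a Weil–Petersson random hyperbolic surface, for any genus and any number of further cusps or geodesic boundaries. Its Laplace transform is a finite sum of explicit integrals involving Mirzakhani's volume polynomials. The same formula gives the law of the largest embedded horoball at a cusp. In genus zero, the law of a single distance is encoded in a Fredholm determinant. At large genus $g$, the three distances, shifted by $\log(4\pi^2g)$, converge to independent Gumbel variables. The derivation gives each cusp a delay, chosen so that the three distance constraints merge into one sign condition. The simple geodesics violating this condition then form a contractible complex.

## 1. Introduction

### 1.1. The problem

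Hyperbolic surfaces of a given topology form a moduli space of finite Weil–Petersson volume, and thus provide a natural model of random geometry. This model has been much studied since the work of Mirzakhani [1–3], and it also underlies Jackiw–Teitelboim gravity [4]. Most exact results rest on Mirzakhani's integration formula, which gives the average of a *sum* over simple geodesics of a given type. A distance is instead a *minimum* over infinitely many homotopy classes, to which the formula does not apply. In gravity, this difficulty has led to replacing the shortest geodesic by a regularized sum over geodesics [5].

Progress has come from tree encodings in genus zero. Budd and Curien proved that spheres with many cusps converge to the Brownian sphere [6]. Budd, Meeusen and Zonneveld obtained an exact formula for the *difference* of two distances among three cusps [7]. To our knowledge, no formula was available for the distances themselves in general, and none for such metric statistics in arbitrary genus.

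In this paper, we determine the *joint law of all three pairwise distances between three cusps, in every genus*. Our starting point is the idea by which Bouttier and Guitter computed the three-point function of planar quadrangulations [8]. They write the three distances as $s+t$, $t+u$, $u+s$, and use $s,t,u$ as delays in Miermont's bijection [9]. The three constraints then become one and the same sign condition. On a hyperbolic surface, a delay is simply the choice of a horocycle. We show that the sign condition can then be imposed by an inclusion–exclusion over *disjoint simple* geodesics, and these can be integrated over moduli space.

Several other ingredients are borrowed. The surgery of section 3 is a length-decreasing version of Hatcher's [10], organized as a dismantling in the sense of [11]. The use of contractible complexes for inclusion–exclusion is due to Naiman and Wynn [12]. The coordinates are Penner's [13]. The volumes computed in section 4.2 are known in essence, both in gravity [14] and as the exponential volumes of Goncharov and Sun [15]. We rederive them in order to fix their normalization.

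The plan is the following. Section 1.2 recalls what we need about Weil–Petersson volumes. Section 2 presents the general formula, its planar form and its large genus limit. Sections 3 and 4 contain the proofs: the first establishes an identity valid on each surface, and the second integrates it. Section 5 discusses extensions, and Appendix A fixes the normalization of a volume element.

### 1.2. Weil–Petersson volumes

Let $\mathcal M_{g,n}(\mathbf L)$, with $2g-2+n>0$, be the moduli space of hyperbolic surfaces of genus $g$ with $n$ labeled geodesic boundaries of lengths $\mathbf L=(L_1,\dots,L_n)$. A length $0$ stands for a cusp. Given a pants decomposition with lengths $b_j$ and twists $\theta_j$, Wolpert's formula [16] gives the Weil–Petersson form and its volume element:
$$
\omega=\sum_j db_j\wedge d\theta_j,\qquad d\mathrm{vol}=\prod_j db_j\,d\theta_j. \tag{1.1}
$$
The total volume $V_{g,n}(\mathbf L)$ is a polynomial, computed by Mirzakhani's recursion [1]. We use orbifold volumes, so that $V_{0,3}=1$ and $V_{1,1}(L)=(L^2+4\pi^2)/48$. Probabilities and expectations refer to the measure $d\mathrm{vol}/V_{g,n}(\mathbf L)$.

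Write $V_{g,n}=V_{g,n}(\mathbf 0)$. In section 4.4 only, we need two estimates at fixed $n$. The first is [17]
$$
V_{g,n}\sim C\,\frac{(2g-3+n)!\,(4\pi^2)^{2g-3+n}}{\sqrt g}\qquad(g\to\infty), \tag{1.2}
$$
with $C$ independent of $n$. The second is [2,3,18]
$$
1-\frac{c_n}{g}\sum_iL_i^2\ \le\ \frac{V_{g,n}(\mathbf L)}{V_{g,n}}\prod_i\frac{L_i/2}{\sinh(L_i/2)}\ \le\ 1, \tag{1.3}
$$
where the upper bound also holds for $g=0$.

## 2. The three-point function

This section states the results. They are derived in sections 3 and 4.

### 2.1. A formula valid in any genus

Assume that the first $k\ge1$ boundaries are cusps, which we call the *sources*. Their horocycles of length $1$ are embedded and pairwise disjoint. An *arc* is a complete geodesic, not necessarily simple, with both ends at sources. We denote by $\ell_0(\alpha)>0$ the length of an arc $\alpha$ between the unit horocycles at its ends, and by $d_{ij}$ the minimum of $\ell_0$ over arcs from $i$ to $j$.

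For $i\ne j$, $d_{ij}$ is the distance between the two unit horocycles. The quantity $e^{d_{ii}/2}$ is the area of the largest embedded horoball at $i$, once funnels are attached to the geodesic boundaries.

When $k\geq2$, we call a pair $(i,j)$, or an arc joining it, *admissible* if $i\ne j$. When $k=1$, all arcs are admissible. Given real *delays* $s_1,\dots,s_k$, we set
$$
\Phi(s_1,\dots,s_k)=\mathbb P\big(d_{ij}\ge s_i+s_j\ \text{ for all admissible }(i,j)\big). \tag{2.1}
$$
For $k=3$, the map $(s_1,s_2,s_3)\mapsto(s_1+s_2,\,s_2+s_3,\,s_3+s_1)$ is a bijection of $\mathbb R^3$. So $\Phi$ is *the full joint law of* $(d_{12},d_{23},d_{31})$. For $k=2$ and $k=1$, it gives the laws of $d_{12}$ and $d_{11}$.

We shall compute
$$
\widehat\Phi(x_1,\dots,x_k)=\int_{\mathbb R^k}\Phi(s)\prod_{i=1}^k e^{s_i-x_i}\exp(-e^{s_i-x_i})\,ds_i. \tag{2.2}
$$
Up to a factor $\prod e^{-x_i}$, this is the Laplace transform of $\Phi$ in the variables $e^{s_i}$. Since $\Phi$ is monotone and left-continuous, it is determined by $\widehat\Phi$.

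A *system* is a non-empty set of pairwise disjoint simple admissible arcs. Its *type* $\Gamma$ is its orbit under the mapping class group, and there are finitely many types. We write $|\Gamma|$ for the number of arcs, and $i\in\Gamma$ if some arc ends at the source $i$. The group $\mathrm{Aut}\,\Gamma$ consists of the permutations of the oriented arcs induced by the stabilizer of the system.

Cutting along a system produces connected *pieces*. A piece $P$ has a genus $\gamma$ and $r\ge1$ *crowns*, each crown being a cyclic sequence of *sides* separated by ideal vertices, called *spikes*. It also contains $n_P$ *holes*, of lengths $\mathbf L_P$, which are the original boundaries or cusps not touched by the arcs. Each arc gives two sides.

We attach a real variable $\ell$ to each arc, hence to both its sides, and we define
$$
f_\ell(u)=\sqrt2\,\exp\big(-2e^{-\ell/2}\cosh u\big),\qquad
\varphi_\tau(\ell)=\int_{\mathbb R} e^{i\tau u}f_\ell(u)\,du=2^{3/2}K_{i\tau}(2e^{-\ell/2}), \tag{2.3}
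$$
where $K$ is the modified Bessel function. A crown with sides $\ell_1,\dots,\ell_p$ receives a function of $b\ge0$ given by a convolution:
$$
W(b)=W(b;\ell_1,\dots,\ell_p)=\tfrac12\,(f_{\ell_1}*\dots*f_{\ell_p})(b/2). \tag{2.4}
$$
A piece is *stable* if $2\gamma-2+r+n_P>0$. Denoting by $W_1,\dots,W_r$ the functions of its crowns, we give it the weight
$$
Z_P=\int_{\mathbb R_+^r}V_{\gamma,r+n_P}(b_1,\dots,b_r,\mathbf L_P)\prod_{j=1}^rW_j(b_j)\,b_j\,db_j. \tag{2.5}
$$
There are three kinds of unstable pieces, with weights
$$
Z_P=\begin{cases}
W_1(L)&\text{for a disk with one hole of length }L,\\[3pt]
\displaystyle\int_0^\infty W_1(b)W_2(b)\,b\,db&\text{for an annulus without holes},\\[8pt]
\displaystyle\frac1{8\pi^2}\int_0^\infty\tau\sinh(\pi\tau)\prod_{a=1}^p\varphi_\tau(\ell_a)\,d\tau&\text{for a polygon with }p\ge3\text{ sides}.
\end{cases} \tag{2.6}
$$
Finally, calling $i(\alpha)$ and $j(\alpha)$ the sources at the ends of $\alpha$, we set
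$$
I_\Gamma(x)=\int\prod_PZ_P\ \prod_{\alpha\in\Gamma}\mathbf 1\{\ell_\alpha<x_{i(\alpha)}+x_{j(\alpha)}\}\,d\ell_\alpha. \tag{2.7}
$$

Our main result is the following. *For all $g$, $n$, $k$ and all lengths of the remaining boundaries, the integrals (2.7) converge and*
$$
\boxed{\ \widehat\Phi(x)=1+\frac1{V_{g,n}(\mathbf L)}\sum_\Gamma\frac{(-1)^{|\Gamma|}}{|\mathrm{Aut}\,\Gamma|}\Big(\prod_{i\in\Gamma}\partial_{x_i}\Big)I_\Gamma(x).\ } \tag{2.8}
$$

### 2.2. Two sources and the planar case

For $k=2$, the function $I_\Gamma$ depends only on $x=x_1+x_2$, and the result takes the form
$$
V_{g,n}(\mathbf L)\ \mathbb E\Big[2K_0\big(2e^{(d_{12}-x)/2}\big)\Big]=\sum_\Gamma\frac{(-1)^{|\Gamma|-1}}{|\mathrm{Aut}\,\Gamma|}\,I'_\Gamma(x). \tag{2.9}
$$
In genus zero, all pieces have a single crown with two sides. Putting $\xi=2e^{-\ell/2}$ and $\xi'=2e^{-\ell'/2}$, Eq. (2.4) reads
$$
W(b;\ell,\ell')=2K_0\Big(\sqrt{\xi^2+\xi'^2+2\xi\xi'\cosh(b/2)}\Big). \tag{2.10}
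$$
Suppose that all boundaries are cusps, and let $\mathcal G_x$ be the integral operator on $(-\infty,x)$ with kernel
$$
\mathcal G(\ell,\ell')=\mu\,W(0;\ell,\ell')+\sum_{m\ge2}\frac{\mu^m}{m!}\int_0^\infty V_{0,m+1}(b,\mathbf 0)\,W(b;\ell,\ell')\,b\,db.
$$
*As formal power series in $\mu$, we then have*
$$
\sum_{m\ge1}\frac{\mu^m}{m!}\,V_{0,m+2}\ \mathbb E_{0,m+2}\Big[2K_0\big(2e^{(d_{12}-x)/2}\big)\Big]=\partial_x\log\det(1+\mathcal G_x). \tag{2.11}
$$
This is a hyperbolic counterpart of the Hankel determinant formula for distances in planar maps [19].

Let us examine the first two orders, with $\xi=2e^{-x/2}$. At order $\mu$, the right-hand side is $2K_0(2\xi)$. This gives $d_{12}=\log4$, the correct value for the sphere with three cusps. For four cusps, we find
$$
V_{0,4}\,\mathbb E\big[2K_0(\xi e^{d_{12}/2})\big]=2\int_0^\infty K_0\big(2\xi\cosh\tfrac b4\big)\,b\,db-16\int_\xi^\infty K_0(\xi+\xi')^2\,\frac{d\xi'}{\xi'}.
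$$
We take the Mellin transform in $\xi$, using
$$
\int_0^\infty\xi^{z-1}K_0(\xi)\,d\xi=2^{z-2}\Gamma(\tfrac z2)^2,\qquad\int_0^\infty\xi^{z-1}K_0(\xi)^2\,d\xi=2^{z-3}\frac{\Gamma(z/2)^4}{\Gamma(z)}.
$$
For $z>0$, this yields
$$
V_{0,4}\,\mathbb E\big[e^{-zd_{12}/2}\big]=16\int_0^\infty\frac{v\,dv}{(2\cosh v)^z}-\frac{4\,\Gamma(z/2)^2}{\Gamma(z)}\int_0^{1/2}\frac{y^{z-1}}{1-y}\,dy. \tag{2.12}
$$
As $z\to0$, the first term is $16z^{-2}-3\zeta(3)z+O(z^2)$, and the subtracted one is $16z^{-2}-2\pi^2+18\zeta(3)z+O(z^2)$. The poles cancel and we recover $V_{0,4}=2\pi^2$, which checks our normalizations. The next order gives the mean distance
$$
\mathbb E_{0,4}[d_{12}]=\frac{21\,\zeta(3)}{\pi^2}\approx2.558. \tag{2.13}
$$

### 2.3. The limit of large genus

Let all boundaries be cusps, and fix $n\geq k$. *For $s_i=\frac12\log(4\pi^2g)+\sigma_i$ with fixed $\sigma_i$, we have*
$$
\lim_{g\to\infty}\Phi(s)=e^{-\Lambda},\qquad
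\Lambda=\begin{cases}\sum_{i<j}e^{\sigma_i+\sigma_j}&\text{if }k\ge2,\\[2pt]\frac12e^{2\sigma_1}&\text{if }k=1.\end{cases} \tag{2.14}
$$
For $k=3$, this means that *the three variables $d_{ij}-\log(4\pi^2g)$ converge jointly to independent variables with tail function $\exp(-e^t)$*. For $k=1$, it means that the area of the largest embedded horoball, divided by $2\pi\sqrt g$, converges to the Rayleigh law, whose tail function is $e^{-y^2/2}$.

## 3. Delays and systems of arcs

Throughout this section, the surface $X$ and the delays are fixed.

### 3.1. Surgery along the shortest arc

At the source $i$ we place the horocycle of length $e^{s_i}$, which need not be embedded. An arc from $i$ to $j$ then has the *delayed length*
$$
\ell(\alpha)=\ell_0(\alpha)-s_i-s_j. \tag{3.1}
$$
The event in (2.1) says precisely that no admissible arc has negative delayed length.

Note that *at most $e^R$ arcs with $\ell_0\le R$ leave a given source*. Indeed, lift its unit horocycle to the line $\mathrm{Im}\,z=1$ of the upper half-plane. The other ends of these arcs lift to disjoint horoballs of diameter at least $e^{-R}$. Their base points are therefore at least $e^{-R}$ apart, and they are counted modulo $1$.

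In the universal cover, let $A,B$ be ideal points lying above sources. The delayed length $\ell(AB)$ is at most the sum of the signed distances from any point $p$ to the horocycles at $A$ and $B$, with equality only if $p\in AB$. Taking for $p$ a crossing point, we obtain
$$
\ell(AD)+\ell(CB)<\ell(AB)+\ell(CD)\qquad\text{whenever $AB$ and $CD$ cross.} \tag{3.2}
$$
The delays cancel between the two sides. This is where the additive form $s_i+s_j$ of the thresholds is used.

Let $\mathcal K$ be the finite simplicial complex whose simplices are the systems made of arcs of negative delayed length. We now prove the key property:

*If some admissible arc has negative delayed length, then $\mathcal K$ is contractible. Otherwise $\mathcal K$ is empty.*

Only the first assertion needs proof. Let $\alpha$ minimize $\ell$ among all admissible arcs, and orient it. If two oriented lifts $AB$ and $CD$ of $\alpha$ crossed, then $AD$ and $CB$ would be admissible, and (3.2) would contradict minimality. So $\alpha$ is simple, and is a vertex of $\mathcal K$.

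Let $\beta$ be a vertex of $\mathcal K$ crossing $\alpha$. Call $p(\beta)$ the first crossing point along $\alpha$, and $\rho$ the initial ray of $\alpha$ up to and including $p(\beta)$. Lift $\alpha$ and $\beta$ to geodesics $AB$ and $CD$ crossing at a point $\tilde p$ above $p(\beta)$, with $A$ the initial end of $\alpha$.

We can name the ends of $\beta$ so that *both $AD$ and $CB$ are admissible*. For $k=1$ there is nothing to check. For $k\ge2$, say that $\alpha$ goes from $i$ to $j$. We need that $D$ does not lie above $i$ and that $C$ does not lie above $j$. The two ends of $\beta$ are at distinct sources, so if one naming fails, the other works.

Let $\beta'$ be the projection of $AD$. Since $\ell(CB)\ge\ell(\alpha)$, Eq. (3.2) gives
$$
\ell(\beta')<\ell(\beta)<0. \tag{3.3}
$$
Consider the triangle $\Delta$ with vertices $A,\tilde p,D$. A complete geodesic crossing $AD$ cannot end at $A$ or $D$, so it must meet one of the sides $A\tilde p$ and $\tilde pD$. This has four consequences.

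(i) *An arc disjoint from both $\beta$ and $\rho$ does not cross $\beta'$.* Its lifts meet neither $A\tilde p$ nor $\tilde pD$.

(ii) *The arc $\beta'$ is disjoint from $\beta$.* The lift $CD$ ends at $D$, so it does not cross $AD$. The other lifts of $\beta$ miss $\tilde pD$, since $\beta$ is simple. They also miss $A\tilde p$, since $\rho$ meets $\beta$ only at its endpoint. Hence they do not cross $AD$, and $\beta'\neq\beta$ by (3.3). We also see that no lift of $\beta$ meets the interior of $\Delta$.

(iii) *The arc $\beta'$ is disjoint from $\rho$.* Suppose that a lift $\tilde\rho$ meets $AD$. Its endpoint lies on a lift of $\beta$, hence not on $AD$, so $\tilde\rho$ crosses $AD$ and enters $\Delta$. It cannot meet $A\tilde p$, since $\alpha$ is simple. It cannot meet $\tilde pD$, since $A\tilde p$ is the only lift of $\rho$ meeting $CD$. It cannot tend to $A$ or $D$. Its endpoint is therefore interior to $\Delta$, which contradicts (ii).

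(iv) *The arc $\beta'$ is simple.* By (ii) and (iii), we may apply (i) to $\beta'$ itself.

Thus $\beta'$ is a vertex of $\mathcal K$ adjacent to $\beta$. By (iii), it either does not cross $\alpha$, or first crosses it strictly later than $\beta$ does.

We now delete from $\mathcal K$ the vertices that cross $\alpha$, one at a time, in the order in which the points $p(\beta)$ appear along $\alpha$. Ties are broken arbitrarily. When the turn of $\beta$ comes, $\beta'$ is still present. Any remaining neighbor of $\beta$ avoids the point $p(\beta)$ and does not cross $\alpha$ earlier, so it is disjoint from $\rho$. By (i), it is equal or adjacent to $\beta'$.

The link of $\beta$ is therefore a cone with apex $\beta'$, and deleting $\beta$ does not change the homotopy type. At the end, we are left with $\alpha$ and arcs disjoint from it. This is a cone with apex $\alpha$, so $\mathcal K$ is contractible.

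### 3.2. Application to the distances

Let $c_m(X,s)$ be the number of systems of $m$ arcs, all of negative delayed length, and set $c_0=1$. These numbers are the dimensions in the augmented chain complex of $\mathcal K$, which is exact when $\mathcal K$ is not empty. In that case, $\sum_{m\le M}(-1)^mc_m$ equals $(-1)^M$ times the rank of a boundary map. When $\mathcal K$ is empty, the sum equals $1$. We deduce that, *on every surface,*
$$
\mathbf 1\{d_{ij}\ge s_i+s_j\text{ for all admissible }(i,j)\}=\sum_{m\ge0}(-1)^m\,c_m(X,s). \tag{3.4}
$$
*Truncating the sum at $m=M$ gives an upper bound for even $M$ and a lower bound for odd $M$.*

Let $N_\Gamma(s)$ be the integral over moduli space of the number of systems of type $\Gamma$ whose arcs all have negative delayed length. It depends only on the $s_i$ with $i\in\Gamma$, and is non-decreasing in each of them. Integrating (3.4) gives
$$
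\Phi(s)=1+\frac1{V_{g,n}(\mathbf L)}\sum_\Gamma(-1)^{|\Gamma|}N_\Gamma(s). \tag{3.5}
$$
Put $S=\max_{i\in\Gamma}s_i$. The bound on the number of arcs shows that $N_\Gamma\le Ce^{CS}$. Moreover $N_\Gamma$ vanishes unless $s_i>-S$ for all $i\in\Gamma$, because $\ell_0>0$. These two facts justify the convergence of the integrals over $s$ below, as well as differentiation under the integral sign.

## 4. Integration over moduli space

It remains to compute $N_\Gamma$. We first express the volume element in terms of lengths of arcs, in a form which factorizes over the pieces. We then integrate over each piece, and assemble the results.

### 4.1. The volume element

Choose a non-empty set of cusps, and *decorate* each of them with a horocycle of variable length $e^{s_i}$. A *dissection* is a maximal family of disjoint simple arcs ending at the decorated cusps, with no admissibility requirement. It cuts the surface into $t$ cells, each being an ideal triangle or a monogon containing one hole.

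The signed lengths $\ell_\alpha\in\mathbb R$ between horocycles determine each decorated cell, and also the gluings. They are global coordinates on the decorated Teichmüller space [13]. In these coordinates,
$$
d\mathrm{vol}\ \prod_i ds_i=2^{-t/2}\prod_\alpha d\ell_\alpha. \tag{4.1}
$$
This follows from Penner's expression for $\omega$, as detailed in Appendix A.

We also need the total length $H$ of the horocyclic segments inside a cell. With $\lambda=e^{\ell/2}$, it is
$$
H=\frac{\lambda_1}{\lambda_2\lambda_3}+\frac{\lambda_2}{\lambda_3\lambda_1}+\frac{\lambda_3}{\lambda_1\lambda_2}\quad\text{for a triangle},\qquad H=\frac{2\cosh(L/2)}{\lambda}\quad\text{for a monogon}, \tag{4.2}
$$
where $L$ is the length of the hole. The first formula is in [13]. For the second, lift the horocycle to $\mathrm{Im}\,z=1$, and let $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ be the holonomy around the hole. Then $\lambda=|c|$, and the two sides issuing from $\infty$ end at $a/c$ and $-d/c$. Hence $H=|a+d|/|c|$.

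### 4.2. The volumes of the pieces

Consider a piece $P$, with its spikes decorated and the lengths of its sides fixed. Dissect it into $t$ cells, and let $dm_P=2^{-t/2}\prod d\ell_\alpha$, where the product runs over the inner arcs. By (4.1), this measure does not depend on the dissection. Let $H_P$ be the total horocyclic length at the spikes, and $\mathrm{Mod}(P)$ the group of mapping classes fixing each side and each hole. We claim that
$$
\int_{\mathcal T(P)/\mathrm{Mod}(P)}e^{-H_P}\,dm_P=Z_P, \tag{4.3}
$$
where $\mathcal T(P)$ is the space of decorated structures on $P$ with the given sides.

Suppose first that *every crown has one side*. For a monogon with one hole, the left-hand side is $2^{-1/2}e^{-2\cosh(L/2)/\lambda}=W(L;\ell)$, as required.

If $P$ is stable, its $j$-th crown is cut off by a closed geodesic of length $b_j$, and these geodesics bound a *core*. Glue to each side a monogon containing a new undecorated cusp. In the resulting surface, each spike becomes a cusp, and lies in a pair of pants bounded by the corresponding closed geodesic. For a fixed surface we have $\ell_j=\text{const}-2s_j$. By (1.1), the left-hand side of (4.1) is thus
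$$
d\mathrm{vol}_{\rm core}\prod_j db_j\,d\theta_j\,\frac{d\ell_j}2.
$$
The right-hand side is $dm_P\prod_j2^{-1/2}d\ell_j$. Comparing the two gives
$$
dm_P=d\mathrm{vol}_{\rm core}\prod_{j=1}^r2^{-1/2}\,db_j\,d\theta_j. \tag{4.4}
$$
By (4.2), $H_P=\sum_j2\cosh(b_j/2)/\lambda_j$. As in Mirzakhani's integration formula [1], passing to the quotient by $\mathrm{Mod}(P)$ lets the core run over its moduli space, and each $\theta_j$ over a circle of length $b_j$. This yields (2.5).

For an annulus without holes, there is a single closed geodesic and no core. The same comparison gives $dm_P=\frac12\,db\,d\theta$, hence the second line of (2.6).

We now *add sides*. For a triangle, the left-hand side of (4.3) is $T(\ell_1,\ell_2,\ell_3)=2^{-1/2}e^{-H}$. In our notation, Macdonald's product formula and its Kontorovich–Lebedev inverse [20] read
$$
\int_{\mathbb R}T(\ell_1,\ell_2,\ell)\,\varphi_\tau(\ell)\,d\ell=\varphi_\tau(\ell_1)\,\varphi_\tau(\ell_2), \tag{4.5}
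$$
$$
T(\ell_1,\ell_2,\ell_3)=\frac1{8\pi^2}\int_0^\infty\tau\sinh(\pi\tau)\,\varphi_\tau(\ell_1)\varphi_\tau(\ell_2)\varphi_\tau(\ell_3)\,d\tau. \tag{4.6}
$$
Eq. (4.6) is the claim for a triangle. By Fourier inversion, Eq. (4.5) is equivalent to $\int T(\ell_1,\ell_2,\ell)f_\ell\,d\ell=f_{\ell_1}*f_{\ell_2}$.

If $P$ is not a triangle, any two consecutive sides $\ell_1,\ell_2$ of a crown bound a triangle together with a unique inner arc $\ell$. This arc is preserved by $\mathrm{Mod}(P)$. The integral (4.3) for $P$ is therefore obtained from that of the smaller piece by integrating against $T(\ell_1,\ell_2,\ell)\,d\ell$. This operation replaces $f_\ell$ by $f_{\ell_1}*f_{\ell_2}$ in (2.4), and $\varphi_\tau(\ell)$ by $\varphi_\tau(\ell_1)\varphi_\tau(\ell_2)$ in (2.6).

The integrals may be exchanged by positivity, except for polygons. There we use the standard bound
$$
|K_{i\tau}(\xi)|\le e^{-\vartheta\tau}K_0(\xi\cos\vartheta), \tag{4.7}
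$$
valid for $0\le\vartheta<\pi/2$, with $\vartheta=2\pi/5$ so that $3\vartheta>\pi$. Eq. (4.3) follows by induction on the number of sides.

### 4.3. Gluing the pieces

Fix a type $\Gamma$ and a system of this type. We are going to show that
$$
\int N_\Gamma(s)\prod_{i\in\Gamma}\exp(-e^{s_i-x_i})\,ds_i=\frac{I_\Gamma(x)}{|\mathrm{Aut}\,\Gamma|}. \tag{4.8}
$$
Decorate each source $i\in\Gamma$ with the horocycle of length $e^{s_i-x_i}$, and treat the other sources as holes. The weight in (4.8) becomes $\exp(-\text{total horocyclic length})=\prod_Pe^{-H_P}$. An arc has negative delayed length exactly when its length $\ell_\alpha$ for this decoration is less than $x_{i(\alpha)}+x_{j(\alpha)}$.

Summing over systems of type $\Gamma$ and integrating over moduli space amounts to integrating over the Teichmüller space modulo the stabilizer of our system. In this stabilizer, the subgroup fixing every oriented arc is $\prod_P\mathrm{Mod}(P)$, and has index $|\mathrm{Aut}\,\Gamma|$.

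Extend the system to a dissection. By (4.1), the measure is $\prod_{\alpha\in\Gamma}d\ell_\alpha\prod_Pdm_P$. Applying (4.3) to each piece gives (4.8).

The density in (2.2) is $\partial_{x_i}\exp(-e^{s_i-x_i})$, and it integrates to $1$ for each source not in $\Gamma$. Inserting (3.5) into (2.2) and using (4.8), *we obtain the main formula (2.8)*.

For $k=2$, both sources belong to every $\Gamma$. We integrate $1-\Phi$ against the weight of (4.8), and note that, with $x=x_1+x_2$,
$$
\iint_{s_1+s_2>d}\exp\big(-e^{s_1-x_1}-e^{s_2-x_2}\big)\,ds_1ds_2=\int_{d-x}^\infty2K_0(2e^{v/2})\,dv.
$$
Differentiating in $x$ gives (2.9).

In genus zero, $m$ disjoint arcs from $1$ to $2$ cut the sphere into a cyclic sequence of $m$ two-sided pieces, each containing at least one cusp. The exponential generating function of the weight of one piece is $\mathcal G$. That of the cyclic sequences is $\frac1m\mathrm{Tr}\,\mathcal G_x^m$. Summing with the signs $(-1)^{m-1}$ gives (2.11).

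### 4.4. Large genus

We finally prove (2.14). Fix the number $m$ of arcs, and set $x_i=\frac12\log(4\pi^2g)+y_i$ with fixed $y_i$. Constants $C$ may depend on $m$, $n$ and $y$.

We first bound the weights of the pieces. In a stable piece, we use the upper bound of (1.3). Writing $F=f_{\ell_1}*\dots*f_{\ell_p}$, each crown contributes at most
$$
\int_0^\infty2\sinh(b/2)\,W(b)\,db=\int_0^\infty(e^U-e^{-U})F(U)\,dU\le\prod_{a=1}^p2^{3/2}K_1(2e^{-\ell_a/2})\le\prod_{a=1}^p\sqrt2\,e^{\ell_a/2}.
$$
Hence
$$
Z_P\le V_{\gamma,r+n_P}\prod_{\rm sides}\sqrt2\,e^{\ell/2}. \tag{4.9}
$$
*The two sides of (4.9) are equivalent when $\gamma\sim g$ and all $\ell=\log g+O(1)$.* Indeed, $K_1(\xi)\sim1/\xi$ as $\xi\to0$. Moreover, under the probability density proportional to $e^uf_\ell(u)$, the variable $u-\ell/2$ is tight as $\ell\to\infty$. The relevant lengths $b$ are thus of order $\log g$, where $e^{-U}$ is negligible and both bounds in (1.3) tend to $1$.

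For unstable pieces, we use (4.7) together with $f_\ell(u)\le Ce^{\ell/8-|u|/4}$ and $K_0(\xi)\le C\xi^{-1/4}$. This gives
$$
Z_P\le C\prod_{\rm sides}e^{\ell/8}. \tag{4.10}
$$

Consider now the types with $q$ stable pieces, $\nu$ polygons, and $w$ sides lying in unstable pieces. For large $g$ we have $q\geq1$. By Euler's relation, the numbers $2\gamma-2+r+n_P$ of the stable pieces add up to $2g-2+n-m+\nu$.

Apart from the distribution of the genus among the stable pieces, there are boundedly many such types. We use (1.2) and the elementary bound $\sum_{a_1+\dots+a_q=N}\prod_j a_j!\le C\,N!$. The products of the volumes in (4.9) then add up to at most
$$
C\,V_{g,n}\,g^{-m+\nu-(q-1)}.
$$
The integration over $\ell_\alpha<\log g+O(1)$ gives a further factor $Cg^{m-3w/8}$. Since $w\ge3\nu$, these types contribute to $\sum_\Gamma I_\Gamma/V_{g,n}$ at most
$$
C\,g^{\nu-3w/8-(q-1)}\le C\,g^{-w/24-(q-1)}.
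$$
This tends to $0$ unless $w=0$ and $q=1$. *Only systems with connected complement survive.*

For large $g$, such a type is specified by the ribbon graph that the arcs form on the sources, and has the same automorphisms. By (1.2), the volume of its unique piece is equivalent to $(8\pi^2g)^{-m}V_{g,n}$. By dominated convergence in (4.9), each arc then contributes
$$
\int_{-\infty}^{x_i+x_j}\frac{2e^\ell}{8\pi^2g}\,d\ell=e^{y_i+y_j}.
$$
So $I_\Gamma/V_{g,n}\to\prod_{i\in\Gamma}e^{\delta_iy_i}$, where $\delta_i$ is the degree of the source $i$.

Now (4.8) is the Laplace transform of a positive measure, and
$$
\int_{\mathbb R} e^{\delta\sigma}\exp(-e^{\sigma-y})\,d\sigma=(\delta-1)!\,e^{\delta y}.
$$
The continuity theorem for Laplace transforms, together with the monotonicity of $N_\Gamma$, gives the pointwise limit
$$
\frac{N_\Gamma(s)}{V_{g,n}}\longrightarrow\frac1{|\mathrm{Aut}\,\Gamma|}\prod_{i\in\Gamma}\frac{e^{\delta_i\sigma_i}}{(\delta_i-1)!},\qquad s_i=\tfrac12\log(4\pi^2g)+\sigma_i.
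$$
By the same argument, applied to each set of touched sources, the total contribution of the other types tends to $0$.

It remains to count ribbon graphs with weight $1/|\mathrm{Aut}\,\Gamma|$. For $k\ge2$ and $m_{ij}$ arcs between $i$ and $j$, their number is $\prod_{i\in\Gamma}(\delta_i-1)!/\prod_{i<j}m_{ij}!$. For $k=1$, it is $(2m-1)!/(2^mm!)$. In both cases we obtain
$$
\mathbb E[c_m]\longrightarrow\frac{\Lambda^m}{m!}.
$$
The truncation inequalities following (3.4) now squeeze all limit points of $\Phi(s)$ between consecutive partial sums of $\sum_m(-\Lambda)^m/m!$. This completes the proof of (2.14).

## 5. Discussion

We have obtained the joint law of the distances between three cusps, for every topology. The delays play two roles. They put arcs joining different pairs of cusps on the same footing, so that a single surgery applies to all of them. They also supply the horocyclic coordinates which make the Weil–Petersson measure factorize.

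The number of terms in (2.8) grows quickly with $g$ and $n$. We were able to resum them for two sources in genus zero, and to evaluate them in the limit of large genus. It would be interesting to find a recursion or a random matrix expression for the general sum.

The method has two limitations. For $k\ge4$, Eq. (2.8) holds but only covers thresholds of the form $s_i+s_j$. The restriction is the same as in [8], and here it comes from (3.2). Also, our sources are cusps, so that we say nothing about the distance between two random points of a closed surface.

Finally, the argument of section 3.1 uses only the geometry of the universal cover, and should carry over to sources which are spikes of a boundary. We expect that this gives the genus expansion of the shortest boundary-to-boundary geodesic in Jackiw–Teitelboim gravity, but we have not carried out this computation.

## Appendix A. Derivation of formula (4.1)

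Suppose first that all boundaries are decorated cusps. A dissection is then an ideal triangulation with $t=2(2g-2+n)$ triangles. Up to a global sign, Penner's formula [13] is
$$
\omega=\frac12\sum_{\text{triangles }(a,b,c)}\big(d\ell_a\wedge d\ell_b+d\ell_b\wedge d\ell_c+d\ell_c\wedge d\ell_a\big), \tag{A.1}
$$
where the sides of each triangle are listed in cyclic order. This form has constant coefficients, and changes of decoration act by translations. Hence (4.1) holds up to a constant factor $\kappa_{g,n}$.

Any two triangulations are related by flips. The Ptolemy relation shows that a flip has Jacobian $-1$ in the coordinates $\ell$, so $\kappa_{g,n}$ does not depend on the triangulation. For the sphere with three cusps, $\ell_{ij}=\log4-s_i-s_j$ has Jacobian $2$ in absolute value, which gives $\kappa_{0,3}=1$.

Let us add a cusp inside a triangle $(a,b,c)$, and join it to the three corners. Let $x,y,z$ be the lengths of the new arcs ending opposite to $a,b,c$. Put $x'=x+\ell_a$, $y'=y+\ell_b$ and $z'=z+\ell_c$. The form (A.1) changes by
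$$
-\tfrac12\,(dx'\wedge dy'+dy'\wedge dz'+dz'\wedge dx'),
$$
and the new decoration translates $x',y',z'$ by the same amount. The left-hand side of (4.1) is therefore multiplied by $\frac12\,dx\,dy\,dz$. Since $t$ increases by $2$, we get $\kappa_{g,n+1}=\kappa_{g,n}$. We call this common value $\kappa_g$.

A monogon containing a cusp becomes a folded triangle when we add the arc running to this cusp. This arc has length $\text{const}-s$, so its differential cancels $ds$. Formula (4.1), with the factor $\kappa_g$, thus also holds when some cusps are undecorated.

For $g\ge1$, take $n\ge2$ cusps, decorate one of them, and cut along a non-separating arc of length $\ell$ based at it. We get a stable piece $P$ of genus $g-1$ with two one-sided crowns. The comparison leading to (4.4), made in genus $g-1$, gives
$$
\kappa_{g-1}\,dm_P=\tfrac12\,d\mathrm{vol}_{\rm core}\,db_1\,d\theta_1\,db_2\,d\theta_2.
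$$
On the original surface, the two closed geodesics and the decorated cusp bound a pair of pants. By (1.1),
$$
\kappa_g\,dm_P\,d\ell=d\mathrm{vol}_{\rm core}\,db_1\,d\theta_1\,db_2\,d\theta_2\,\frac{d\ell}2.
$$
Hence $\kappa_g=\kappa_{g-1}$. This proves (4.1), and with it (4.4), whenever all boundaries are cusps.

Finally, suppose that some boundaries have positive lengths $L_j$. Glue to each of them, with twist $\theta_j$, a pair of pants with two cusps. By (1.1), this multiplies $d\mathrm{vol}$ by $\prod dL_j\,d\theta_j$. The monogon around the $j$-th boundary becomes a piece with two cusps, whose measure is $2^{-1/2}dL_j\,d\theta_j$ by (4.4). We apply (4.1) to the new surface, which has only cusps, and cancel $\prod dL_j\,d\theta_j$ on both sides. Both sides being smooth volume forms, this gives (4.1) for all values of the $L_j$.

## References

[1] M. Mirzakhani, *Simple geodesics and Weil–Petersson volumes of moduli spaces of bordered Riemann surfaces*, Invent. Math. **167** (2007) 179–222.

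[2] M. Mirzakhani, *Growth of Weil–Petersson volumes and random hyperbolic surfaces of large genus*, J. Differential Geom. **94** (2013) 267–300.

[3] M. Mirzakhani and B. Petri, *Lengths of closed geodesics on random surfaces of large genus*, Comment. Math. Helv. **94** (2019) 869–889.

[4] P. Saad, S. Shenker and D. Stanford, *JT gravity as a matrix integral*, arXiv:1903.11115.

[5] L. Iliesiu, M. Mezei and G. Sárosi, *The volume of the black hole interior at late times*, JHEP **07** (2022) 073.

[6] T. Budd and N. Curien, *Random punctured hyperbolic surfaces & the Brownian sphere*, preprint (2025).

[7] T. Budd, T. Meeusen and B. Zonneveld, *A tree bijection for the moduli space of genus-0 hyperbolic surfaces with boundaries*, preprint (2025).

[8] J. Bouttier and E. Guitter, *The three-point function of planar quadrangulations*, J. Stat. Mech. (2008) P07020, arXiv:0805.2355.

[9] G. Miermont, *Tessellations of random maps of arbitrary genus*, Ann. Sci. Éc. Norm. Supér. **42** (2009) 725–781.

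[10] A. Hatcher, *On triangulations of surfaces*, Topology Appl. **40** (1991) 189–194.

[11] S. Hensel, D. Osajda and P. Przytycki, *Realisation and dismantlability*, Geom. Topol. **18** (2014) 2079–2126.

[12] D. Naiman and H. Wynn, *Abstract tubes, improved inclusion-exclusion identities and inequalities and importance sampling*, Ann. Statist. **25** (1997) 1954–1983.

[13] R. Penner, *The decorated Teichmüller space of punctured surfaces*, Comm. Math. Phys. **113** (1987) 299–339; *Weil–Petersson volumes*, J. Differential Geom. **35** (1992) 559–608.

[14] Z. Yang, *The quantum gravity dynamics of near extremal black holes*, JHEP **05** (2019) 205.

[15] A. Goncharov and Z. Sun, *Exponential volumes of moduli spaces of hyperbolic surfaces*, preprint (2024).

[16] S. Wolpert, *On the Weil–Petersson geometry of the moduli space of curves*, Amer. J. Math. **107** (1985) 969–997.

[17] M. Mirzakhani and P. Zograf, *Towards large genus asymptotics of intersection numbers on moduli spaces of curves*, Geom. Funct. Anal. **25** (2015) 1258–1289.

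[18] X. Nie, Y. Wu and Y. Xue, *Large genus asymptotics for lengths of separating closed geodesics on random surfaces*, J. Topol. **16** (2023) 106–175.

[19] J. Bouttier and E. Guitter, *Planar maps and continued fractions*, Comm. Math. Phys. **309** (2012) 623–662.

[20] S. Yakubovich, *Index Transforms*, World Scientific (1996).
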